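\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Linearity of automorphism groups]
{Linearization of line bundles and linearity of automorphism groups of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a finitely generated group acts on a complex projective variety and fixes the isomorphism class of a line bundle, then some positive power of the bundle is linearizable. We deduce that every finitely generated group of automorphisms of a projective manifold $X$ has a linear representation whose kernel is virtually contained in a central vector subgroup of ${\rm Aut}^{0}(X)$. The group itself is linear, in any dimension, if it is of null-entropy, if it is solvable, if $X$ has Picard number at most $3$, or if $X$ has a K\"ahler metric of constant scalar curvature.
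\end{abstract}

\maketitle

\section{Introduction - Background and main results}

This note is about two related problems on finitely generated groups acting on projective varieties: lifting the action to a line bundle, and embedding the group into a group of matrices. The results are Theorems (1.2) and (1.4) and Corollary (1.5).
\par \vskip 1pc
\noindent
{\bf 1.} Varieties are irreducible and defined over $\mathbf C$ unless we say otherwise. A group is {\it linear} if it embeds into ${\rm GL}(r, \mathbf C)$ for some $r$. A property holds {\it virtually} if it holds for a subgroup of finite index.

Let $X$ be a projective manifold. The identity component ${\rm Aut}^{0}(X)$ of ${\rm Aut}(X)$ is an algebraic group. By Fujiki [Fu] and Lieberman [Li], it has finite index in the kernel of the action on $NS(X)_{\mathbf R}$. For $\Gamma < {\rm Aut}(X)$, we write $\Gamma^{*}$ for the image of $\Gamma$ in ${\rm GL}(NS(X)_{\mathbf R})$.

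Finitely generated subgroups of ${\rm Aut}(X)$ resemble linear groups. They are residually finite and virtually torsion-free by Bass and Lubotzky [BL], and they satisfy the Tits alternative by Campana, Wang and Zhang [CWZ]. This leads to:

\begin{question}
Is every finitely generated subgroup of ${\rm Aut}(X)$ linear?
\end{question}

For birational transformations the answer is negative, already for a solvable subgroup of ${\rm Bir}(\mathbf P^{2})$ (Cornulier [Co]). For automorphisms, the actions on $NS(X)_{\mathbf R}$ and on vector fields detect everything but the center of ${\rm Aut}^{0}(X)$, up to a finite group. This does not answer the question, because a central extension of a linear group by $\mathbf Z$ need not be linear [De2]. The center is built from an abelian variety, a torus and a vector group. The abelian variety is handled by the Mordell-Weil theorem. We shall treat the torus completely and the vector group under a hypothesis on $\Gamma^{*}$.
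\par \vskip 1pc
\noindent
{\bf 2.} A typical central torus comes from a line bundle $L$ on a projective variety $Y$. Let ${\rm Aut}(Y, L)$ be the group of fiberwise linear automorphisms of the total space of $L$ which cover automorphisms of $Y$. It acts on $\mathbf P(\mathcal O_{Y} \oplus L)$, and the scalars $\mathbf C^{\times}$ lie in its center. If $\Gamma$ acts on $Y$, a {\it $\Gamma$-linearization} of $L$ is a lift of the action to a homomorphism $\Gamma \longrightarrow {\rm Aut}(Y, L)$. Our first result is:

\begin{theorem}
Let $\Gamma$ be a finitely generated group acting on a projective variety $Y$. Let $L$ be a line bundle such that $g^{*}L \simeq L$ for all $g \in \Gamma$. Then $L^{\otimes m}$ has a $\Gamma$-linearization for some $m > 0$.
\end{theorem}

The corresponding statement for a connected affine algebraic group acting on a normal variety is Mumford's theorem [MFK, Chapter 1, \S 3]. For a finite group it is elementary; the obstructions form the Amitsur subgroup of [BCDP]. The statement is also easy if $\Gamma$ has a finite orbit, or if a nonzero power of $L$ has some nonzero cohomology group, since one can then take a determinant. In general neither is available. We use instead the finite orbits of the reductions modulo primes, and we control their total size by $\ell$-adic cohomology. Theorem (1.2) is proved in Section 2.
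\par \vskip 1pc
\noindent
{\bf 3.} Let $V(X)$ be the largest vector subgroup of the center of ${\rm Aut}^{0}(X)$. The following notion is the degree two part of algebraic goodness in the sense of Katzarkov, Pantev and To\"en [KPT].

\begin{definition}
A group $\Delta$ is {\it good} if it is finitely presented and if, for every finite dimensional $\mathbf C[\Delta]$-module $W$ and every $e \in H^{2}(\Delta, W)$, there is a finite dimensional module $W' \supset W$ such that $e$ maps to $0$ in $H^{2}(\Delta, W')$.
\end{definition}

\begin{theorem}
Let $X$ be a projective manifold and let $\Gamma < {\rm Aut}(X)$ be finitely generated. Then:
\begin{enumerate}
\item $\Gamma$ has a finite dimensional complex representation whose kernel is virtually contained in $V(X)$. If $\Gamma \cap V(X)$ is trivial, then $\Gamma$ is linear.
\item If $\Gamma^{*}$ is good, then $\Gamma$ is linear.
\end{enumerate}
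\end{theorem}

We prove (1) in Section 3 and (2) in Section 4. Recall that $\Gamma$ is of {\it null-entropy} if each of its elements has topological entropy $0$. In Section 5 we deduce:

\begin{corollary}
A finitely generated group $\Gamma$ of automorphisms of a projective manifold $X$ is linear in each of the following cases:
\begin{enumerate}
\item The largest connected affine subgroup of ${\rm Aut}^{0}(X)$ is reductive. This holds if $X$ has a K\"ahler metric of constant scalar curvature.
\item $\Gamma^{*}$ has no non-abelian free subgroup. This holds if $\Gamma$ is of null-entropy, and if $\Gamma$ is solvable.
\item The Picard number of $X$ is at most $3$.
\end{enumerate}
\end{corollary}
\par \vskip 1pc
\noindent
{\bf 4.} Theorem (1.2) settles the linearization problem for finitely generated groups. We do not settle Question (1.1) in full. The case left open here is the one in which $\Gamma \cap V(X)$ is non-trivial and $\Gamma^{*}$ is not good.

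\section{Scalars which are products of commutators}

In this section we prove the following statement and derive Theorem (1.2) from it.

\begin{theorem}
Let $L$ be a line bundle on a projective variety $Y$. If a scalar $t \in \mathbf C^{\times}$ lies in the commutator subgroup of ${\rm Aut}(Y, L)$, then $t$ is a root of unity.
\end{theorem}

Reduction modulo primes is used as in [BL]. The way in which we combine Kummer theory with Chebotarev's theorem is familiar from the support problem [CS].

Suppose that
\begin{equation}\label{eq:comm}
t = [a_{1}, b_{1}] \cdots [a_{s}, b_{s}]\,\, , \qquad a_{i}, b_{i} \in {\rm Aut}(Y, L)\,\, ,
\end{equation}
and that $t$ is not a root of unity. Automorphisms lift to a functorial resolution of singularities [Ko], so we may assume that $Y$ is smooth.

Choose a finitely generated subring $R \subset \mathbf C$ containing $t^{\pm 1}$ over which $Y$ has a smooth projective model with geometrically connected fibers, and over which $L$, $a_{i}^{\pm 1}$, $b_{i}^{\pm 1}$ are defined and satisfy (\ref{eq:comm}). There is a homomorphism $R \longrightarrow \overline{\mathbf Q}$ under which $t$ does not become a root of unity. Indeed, if $t$ is algebraic, any homomorphism has this property. If $t$ is transcendental, it can be sent to all but finitely many algebraic numbers, by Chevalley's theorem on constructible sets.

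After this base change, we may assume that $R = \mathcal O_{K, S}$ is a ring of $S$-integers in a number field $K$. We keep the notation $Y$, $L$, $t$. Fix a prime number $\ell$, and enlarge $S$ so that it contains the primes above $\ell$. For a prime $\mathfrak p \notin S$, let $\mathbf F_{\mathfrak p}$ be the residue field and put $N(\mathfrak p) := \vert Y(\mathbf F_{\mathfrak p}) \vert$.

\begin{lemma}
The order of $t$ in $\mathbf F_{\mathfrak p}^{\times}$ divides $N(\mathfrak p)$.
\end{lemma}

\begin{proof}
The elements $a_{i}$, $b_{i}$ act linearly on the $\mathbf F_{\mathfrak p}$-vector space
$$\bigoplus_{y \in Y(\mathbf F_{\mathfrak p})} L_{y}$$
of dimension $N(\mathfrak p)$, and $t$ acts on it as a scalar. Taking determinants in (\ref{eq:comm}), we get $t^{N(\mathfrak p)} = 1$.
\end{proof}

Let $\mathcal G$ be the Galois group of the maximal extension of $K$ unramified outside $S$ and the infinite places. Let $\chi : \mathcal G \longrightarrow \mathbf Z_{\ell}^{\times}$ be the cyclotomic character and put $\mathcal G_{\infty} := {\rm Ker}\, \chi$. The group $\mathcal G$ acts on $H^{i} := H^{i}(Y_{\overline K}, \mathbf Q_{\ell})$. Define a continuous function $\tau : \mathcal G \longrightarrow \mathbf Z_{\ell}$ by
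$$\tau(\sigma) := \sum_{i} (-1)^{i}\, {\rm tr}\, (\sigma^{-1} \vert H^{i})\,\, .$$
By the Lefschetz trace formula, $\tau(F) = N(\mathfrak p)$ if $F$ is an arithmetic Frobenius element at $\mathfrak p$. The value $\tau(1)$ is the Euler number of $Y$, which may be zero. Nevertheless:

\begin{lemma}
The function $\tau$ does not vanish identically on $\mathcal G_{\infty}$.
\end{lemma}

\begin{proof}
Suppose that it does. Then the even and the odd cohomology have the same composition factors as $\mathcal G_{\infty}$-modules. Since $H^{0}$ is trivial, there are an odd integer $i$ and a simple $\mathcal G$-subquotient $W$ of $H^{i} \otimes \overline{\mathbf Q}_{\ell}$ which has a trivial composition factor as a $\mathcal G_{\infty}$-module.

The subgroup $\mathcal G_{\infty}$ is normal, so $W$ is a semisimple $\mathcal G_{\infty}$-module by Clifford's theorem. Hence $W^{\mathcal G_{\infty}}$ is nonzero. It is $\mathcal G$-stable, so it equals $W$. Thus $W$ is a simple module over the abelian group $\chi(\mathcal G)$, which is open in $\mathbf Z_{\ell}^{\times}$. In other words, $W$ is a character $\psi \circ \chi$ with $\psi$ continuous. Near $1$ we have
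$$\psi(u) = \exp (c \log u)$$
for some $c \in \overline{\mathbf Q}_{\ell}$.

By Faltings [Fa], $H^{i}$ is a Hodge-Tate representation at each prime above $\ell$, and hence so is $W$. The Hodge-Tate-Sen weight of $\psi \circ \chi$ is $c$, where $\chi$ has weight $1$. Therefore $c \in \mathbf Z$ (cf. [Se, Chapter III]). It follows that $W$ differs from $\chi^{c}$ by a character of finite order. The eigenvalue of a geometric Frobenius element on $W$ then has complex absolute value $\vert \mathbf F_{\mathfrak p} \vert^{-c}$. By Deligne [De1], this absolute value is $\vert \mathbf F_{\mathfrak p} \vert^{i/2}$. This is impossible, as $i$ is odd.
\end{proof}

Choose $t_{k} \in \overline K$ with $t_{0} = t$ and $t_{k+1}^{\ell} = t_{k}$. Since $t$ is an $S$-unit, the formula
$$\kappa(\sigma) := (\sigma(t_{k})/t_{k})_{k} \in \mathbf Z_{\ell}(1)$$
defines a continuous cocycle on $\mathcal G$. We identify $\mathbf Z_{\ell}(1)$ with $\mathbf Z_{\ell}$ as a group. The restriction of $\kappa$ to $\mathcal G_{\infty}$ is a homomorphism.

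\begin{lemma}
There is $\sigma \in \mathcal G_{\infty}$ such that $\tau(\sigma) \not= 0$ and $\kappa(\sigma) \not= 0$.
\end{lemma}

\begin{proof}
First we check that $\kappa$ is nonzero on $\mathcal G_{\infty}$. Otherwise $\kappa$ factors through the abelian group $\chi(\mathcal G)$. Fix $\gamma \in \mathcal G$ with $\chi(\gamma) \not= 1$. From $\kappa(\gamma\sigma) = \kappa(\sigma\gamma)$ we get
$$(\chi(\gamma) - 1)\kappa(\sigma) = (\chi(\sigma) - 1)\kappa(\gamma)$$
for all $\sigma \in \mathcal G$. So $\ell^{j}\kappa$ is a coboundary for some $j \geq 0$. By Kummer theory, $t^{\ell^{j}}$ is an $\ell^{k}$-th power in $K$ for every $k$. Since $K^{\times}$ modulo torsion is a free abelian group, $t$ is a root of unity, against our assumption.

Hence $\kappa(\mathcal G_{\infty})$ is infinite, and the kernel of $\kappa$ has empty interior in the compact group $\mathcal G_{\infty}$. By Lemma (2.3), $\{\tau \not= 0\}$ is a non-empty open subset of $\mathcal G_{\infty}$. It is therefore not contained in that kernel.
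\end{proof}

We can now finish the proof of Theorem (2.1). Take $\sigma$ as in Lemma (2.4). Let $a$ and $b$ be the $\ell$-adic valuations of $\tau(\sigma)$ and $\kappa(\sigma)$, and choose $k > a + b$. By Chebotarev's theorem, Frobenius elements are dense in $\mathcal G$. So there is an arithmetic Frobenius element $F$, at a place $\mathfrak P$ above some $\mathfrak p \notin S$, such that
$$\chi(F) \equiv 1\,\, , \quad \kappa(F) \equiv \kappa(\sigma)\,\, , \quad \tau(F) \equiv \tau(\sigma) \pmod{\ell^{k}}\,\, .$$
Put $q := \vert \mathbf F_{\mathfrak p} \vert$. The first congruence says that $\ell^{k}$ divides $q - 1$. We have
$$t^{(q-1)/\ell^{k}} = t_{k}^{q-1} \equiv F(t_{k})/t_{k} \pmod{\mathfrak P}\,\, .$$
By the second congruence, the right hand side is a root of unity of order $\ell^{k-b}$. Its order does not change modulo $\mathfrak P$. Thus $\ell^{k-b}$ divides the order of $t$ in $\mathbf F_{\mathfrak p}^{\times}$, and so it divides $N(\mathfrak p)$ by Lemma (2.2). By the third congruence, however, $N(\mathfrak p) = \tau(F)$ has valuation $a < k - b$. This contradiction proves Theorem (2.1).

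\begin{corollary}
If $\Lambda < {\rm Aut}(Y, L)$ is finitely generated, then $[\Lambda, \Lambda] \cap \mathbf C^{\times}$ is finite.
\end{corollary}

\begin{proof}
The pair $(Y, L)$ and all elements of $\Lambda$ are defined over one finitely generated field. Such a field contains only finitely many roots of unity. Now apply Theorem (2.1).
\end{proof}

Let us deduce Theorem (1.2). Lift a finite set of generators of $\Gamma$ to the fiber product $\Gamma \times_{{\rm Aut}(Y)} {\rm Aut}(Y, L)$, and let $\widetilde\Gamma$ be the group generated by the lifts. The kernel $Z$ of $\widetilde\Gamma \longrightarrow \Gamma$ is a subgroup of $\mathbf C^{\times}$. By Corollary (2.5), $Z \cap [\widetilde\Gamma, \widetilde\Gamma]$ is finite, say of order $m$. The character $z \mapsto z^{m}$ of $Z$ then factors through the image of $Z$ in the abelianization of $\widetilde\Gamma$. As $\mathbf C^{\times}$ is divisible, it extends to a character $\varphi$ of $\widetilde\Gamma$. Multiply the action of $\widetilde\Gamma$ on $L^{\otimes m}$ by $\varphi^{-1}$. The new action is trivial on $Z$, so it is a $\Gamma$-linearization. This proves Theorem (1.2).

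\section{Linearity modulo a vector group}

In this section we prove Theorem (1.4)(1). Put $G := {\rm Aut}(X)$, $G^{0} := {\rm Aut}^{0}(X)$ and $V := V(X)$. Fix a base point of $X$ and let $X \longrightarrow A$ be the Albanese map. The group $G$ acts on $A$ by affine transformations.

Let $D$ be the subgroup of $G$ acting trivially on $NS(X)_{\mathbf R}$, on $H^{0}(X, T_{X})$ and on $A$. It is a normal subgroup of $G$, and it is an algebraic group by [Fu], [Li]. Its identity component $D^{0}$ is central in $G^{0}$, because it acts trivially on the Lie algebra $H^{0}(X, T_{X})$. It is affine, because it acts trivially on $A$ (see [Fu], [Li] or [Br]). Conversely, $V$ is contained in $D^{0}$. Hence
$$D^{0} = T \times V$$
for a torus $T$, and both factors are normal in $G$.

\begin{lemma}
$\Gamma$ has a finite dimensional representation whose kernel is virtually contained in $D^{0}$.
\end{lemma}

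\begin{proof}
Choose a finitely generated field $k$ over which $X$, the base point, the Albanese map and a finite set of generators of $\Gamma$ are defined. Each $g \in \Gamma$ acts on $A$ by $x \mapsto \varphi_{g}(x) + b_{g}$, where $\varphi_{g}$ is a group automorphism defined over $k$ and $b_{g} \in A(k)$. The group $A(k)$ is finitely generated by the Mordell-Weil-N\'eron theorem [LN]. So $\Gamma$ acts by affine transformations on the finite dimensional space $A(k) \otimes \mathbf C$, and hence linearly on a space of one more dimension.

Take the direct sum of this representation with $H^{1}(X, \mathbf C)$, $NS(X)_{\mathbf C}$ and $H^{0}(X, T_{X})$. If $g$ is in the kernel, then $\varphi_{g} = id$ and $b_{g}$ lies in the finite group $A(k)_{\rm tors}$. So the kernel is virtually contained in $D$, and hence in $D^{0}$.
\end{proof}

\begin{proposition}
There is a subgroup $\Gamma_{1} < \Gamma$ of finite index such that $[\Gamma_{1}, \Gamma_{1}] \cap D^{0}$ has finite image in $T = D^{0}/V$.
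\end{proposition}

\begin{proof}
The fixed locus of $D^{0}$ in $X$ is non-empty by Borel's fixed point theorem, and it is $G$-stable. Let $Y$ be one of its irreducible components, with the reduced structure. The torus $T$ acts on the vector bundle $T_{X} \vert Y$. Write the weight decomposition as
$$T_{X} \vert Y = E_{1} \oplus \cdots \oplus E_{s}\,\, ,$$
where $E_{i}$ has rank $r_{i} > 0$ and $T$ acts on $E_{i}$ by the character $\chi_{i}$. A torus acting faithfully on a connected manifold acts faithfully on the tangent space at a fixed point. Hence $\bigcap_{i} {\rm Ker}\, \chi_{i}$ is trivial.

The stabilizer of $Y$ in $\Gamma$ has finite index. It normalizes $T$, so it permutes the $E_{i}$. Let $\Gamma_{1}$ be the subgroup which preserves $Y$ and each $E_{i}$. It has finite index, and is therefore finitely generated. For each $i$ we obtain a homomorphism
$$\Gamma_{1} \longrightarrow {\rm Aut}(Y, \det E_{i})\,\, .$$
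The group $V$ commutes with $T$, so it preserves $E_{i}$. It acts unipotently on the fibers, and thus trivially on $\det E_{i}$. So an element $tv \in T \times V$ acts on $\det E_{i}$ as the scalar $\chi_{i}(t)^{r_{i}}$.

By Corollary (2.5), this scalar takes only finitely many values as $tv$ runs through $[\Gamma_{1}, \Gamma_{1}] \cap D^{0}$. As this holds for every $i$, there are only finitely many possibilities for $t$.
\end{proof}

The abelianization of $\Gamma_{1}$ is finitely generated, so it has a faithful finite dimensional representation. Induce it from $\Gamma_{1}$ to $\Gamma$. The kernel of the induced representation lies in $[\Gamma_{1}, \Gamma_{1}]$. Let $\rho$ be its direct sum with the representation of Lemma (3.1). By Proposition (3.2), ${\rm Ker}\, \rho$ is virtually contained in $V$. This is the first assertion of Theorem (1.4)(1). The second one follows from the next lemma, applied to the trivial representation.

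\begin{lemma}
If $\Gamma$ has a finite dimensional representation $\rho'$ which is injective on $\Gamma \cap V$, then $\Gamma$ is linear.
\end{lemma}

\begin{proof}
The kernel of $\rho \oplus \rho'$ is finite. Since $\Gamma$ is residually finite [BL], this kernel injects into a finite quotient of $\Gamma$. Adding the regular representation of that quotient, we obtain a faithful representation.
\end{proof}

\section{The vector part of the center}

In this section we prove Theorem (1.4)(2). A module is {\it locally finite} if it is a union of finite dimensional submodules. We need the following result of Cline, Parshall and Scott [CPS], which applies because a quotient of an affine algebraic group by a closed normal subgroup is affine. Here $\mathcal O(H)$ is the coordinate ring, with the action by translations.

\begin{theorem}
Let $N$ be a closed normal subgroup of an affine algebraic group $H$. For every rational $N$-module $W$, the rational cohomology $H^{q}(N, W \otimes \mathcal O(H))$ vanishes for $q > 0$.
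\end{theorem}

\begin{lemma}
A group $\Delta$ is good if it has a good subgroup of finite index, or if its quotient by a finite normal subgroup is good.
\end{lemma}

\begin{proof}
In both cases $\Delta$ is finitely presented. Let $e \in H^{2}(\Delta, W)$.

Suppose that $\Delta_{0}$ has finite index and that the restriction of $e$ vanishes in a finite dimensional $\Delta_{0}$-module $W' \supset W$. Then $W$ embeds into the $\Delta$-module coinduced from $W'$, and $e$ vanishes there by Shapiro's lemma.

If $F$ is a finite normal subgroup, then $W^{F}$ is a direct summand of $W$ and $H^{2}(\Delta, W) = H^{2}(\Delta/F, W^{F})$. This gives the second case.
\end{proof}

Assume that $\Gamma^{*}$ is good. From now on, $G$ denotes the subgroup $\Gamma \cdot G^{0}$ of ${\rm Aut}(X)$. The group $\Delta := G/G^{0}$ maps onto $\Gamma^{*}$ with finite kernel, so it is good by Lemma (4.2). Let $Z$ be the center of $G^{0}$, and put
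$$\overline G := G/Z\,\, , \qquad \overline G^{0} := G^{0}/Z\,\, .$$
The adjoint representation of $G$ factors through $\overline G$ and is a closed embedding on $\overline G^{0}$. Let $H$ be the Zariski closure of its image. Then $\overline G^{0}$ is a closed normal subgroup of $H$. Identifying $V$ with its Lie algebra, we regard it as a rational $H$-module.

\begin{lemma}
There is a normal subgroup $C$ of $G$ such that $Z = V \times C$ and such that the extension
$$1 \longrightarrow V \longr\end{lemma}

\end{document}\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

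\title[Linearity of automorphism groups]
{Linearization of line bundles and linearity of automorphism groups of projective manifolds}

\begin{abstract}
We show that if a finitely generated group acts on a complex projective variety and fixes the isomorphism class of a line bundle, then some positive power of the bundle is linearizable. We deduce that every finitely generated group of automorphisms of a projective manifold $X$ has a linear representation whose kernel is virtually contained in a central vector subgroup of ${\rm Aut}^{0}(X)$. The group itself is linear, in any dimension, if it is of null-entropy, if it is solvable, if $X$ has Picard number at most $3$, or if $X$ has a K\"ahler metric of constant scalar curvature.
\end{abstract}

\maketitle

\section{Introduction - Background and main results}

This note is about two related problems on finitely generated groups acting on projective varieties: lifting the action to a line bundle, and embedding the group into a group of matrices. The results are Theorems (1.2) and (1.4) and Corollary (1.5).
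\par \vskip 1pc
\noindent
{\bf 1.} Varieties are irreducible and defined over $\mathbf C$ unless we say otherwise. A group is {\it linear} if it embeds into ${\rm GL}(r, \mathbf C)$ for some $r$. A property holds {\it virtually} if it holds for a subgroup of finite index.

Let $X$ be a projective manifold. The identity component ${\rm Aut}^{0}(X)$ of ${\rm Aut}(X)$ is an algebraic group. By Fujiki [Fu] and Lieberman [Li], it has finite index in the kernel of the action on $NS(X)_{\mathbf R}$. For $\Gamma < {\rm Aut}(X)$, we write $\Gamma^{*}$ for the image of $\Gamma$ in ${\rm GL}(NS(X)_{\mathbf R})$.

Finitely generated subgroups of ${\rm Aut}(X)$ resemble linear groups. They are residually finite and virtually torsion-free by Bass and Lubotzky [BL], and they satisfy the Tits alternative by Campana, Wang and Zhang [CWZ]. This leads to:

\begin{question}
Is every finitely generated subgroup of ${\rm Aut}(X)$ linear?
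\end{question}

For birational transformations the answer is negative, already for a solvable subgroup of ${\rm Bir}(\mathbf P^{2})$ (Cornulier [Co]). For automorphisms, the actions on $NS(X)_{\mathbf R}$ and on vector fields detect everything but the center of ${\rm Aut}^{0}(X)$, up to a finite group. This does not answer the question, because a central extension of a linear group by $\mathbf Z$ need not be linear [De2]. The center is built from an abelian variety, a torus and a vector group. The abelian variety is handled by the Mordell-Weil theorem. We shall treat the torus completely and the vector group under a hypothesis on $\Gamma^{*}$.
\par \vskip 1pc
\noindent
{\bf 2.} A typical central torus comes from a line bundle $L$ on a projective variety $Y$. Let ${\rm Aut}(Y, L)$ be the group of fiberwise linear automorphisms of the total space of $L$ which cover automorphisms of $Y$. It acts on $\mathbf P(\mathcal O_{Y} \oplus L)$, and the scalars $\mathbf C^{\times}$ lie in its center. If $\Gamma$ acts on $Y$, a {\it $\Gamma$-linearization} of $L$ is a lift of the action to a homomorphism $\Gamma \to {\rm Aut}(Y, L)$. Our first result is:

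\begin{theorem}
Let $\Gamma$ be a finitely generated group acting on a projective variety $Y$. Let $L$ be a line bundle such that $g^{*}L \simeq L$ for all $g \in \Gamma$. Then $L^{\otimes m}$ has a $\Gamma$-linearization for some $m > 0$.
\end{theorem}

The corresponding statement for a connected affine algebraic group acting on a normal variety is Mumford's theorem [MFK, Chapter 1, \S 3]. For a finite group it is elementary; the obstructions form the Amitsur subgroup of [BCDP]. The statement is also easy if $\Gamma$ has a finite orbit, or if a nonzero power of $L$ has some nonzero cohomology group, since one can then take a determinant. In general neither is available. We use instead the finite orbits of the reductions modulo primes, and we control their total size by $\ell$-adic cohomology. Theorem (1.2) is proved in Section 2.
\par \vskip 1pc
\noindent
{\bf 3.} Let $V(X)$ be the largest vector subgroup of the center of ${\rm Aut}^{0}(X)$. The following notion is the degree two part of algebraic goodness in the sense of Katzarkov, Pantev and To\"en [KPT].

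\begin{definition}
A group $\Delta$ is {\it good} if it is finitely presented and if, for every finite dimensional $\mathbf C[\Delta]$-module $W$ and every $e \in H^{2}(\Delta, W)$, there is a finite dimensional module $W' \supset W$ such that $e$ maps to $0$ in $H^{2}(\Delta, W')$.
\end{definition}

\begin{theorem}
Let $X$ be a projective manifold and let $\Gamma < {\rm Aut}(X)$ be finitely generated. Then:
\begin{enumerate}
\item $\Gamma$ has a finite dimensional complex representation whose kernel is virtually contained in $V(X)$. If $\Gamma \cap V(X)$ is trivial, then $\Gamma$ is linear.
\item If $\Gamma^{*}$ is good, then $\Gamma$ is linear.
\end{enumerate}
\end{theorem}

We prove (1) in Section 3 and (2) in Section 4. Recall that $\Gamma$ is of {\it null-entropy} if each of its elements has topological entropy $0$. In Section 5 we deduce:

\begin{corollary}
A finitely generated group $\Gamma$ of automorphisms of a projective manifold $X$ is linear in each of the following cases:
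\begin{enumerate}
\item The largest connected affine subgroup of ${\rm Aut}^{0}(X)$ is reductive. This holds if $X$ has a K\"ahler metric of constant scalar curvature.
\item $\Gamma^{*}$ has no non-abelian free subgroup. This holds if $\Gamma$ is of null-entropy, and if $\Gamma$ is solvable.
\item The Picard number of $X$ is at most $3$.
\end{enumerate}
\end{corollary}
\par \vskip 1pc
\noindent
{\bf 4.} Theorem (1.2) settles the linearization problem for finitely generated groups. We do not settle Question (1.1) in full. The case left open here is the one in which $\Gamma \cap V(X)$ is non-trivial and $\Gamma^{*}$ is not good.

\section{Scalars which are products of commutators}

In this section we prove the following statement and derive Theorem (1.2) from it.

\begin{theorem}
Let $L$ be a line bundle on a projective variety $Y$. If a scalar $t \in \mathbf C^{\times}$ lies in the commutator subgroup of ${\rm Aut}(Y, L)$, then $t$ is a root of unity.
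\end{theorem}

Reduction modulo primes is used as in [BL]. The way in which we combine Kummer theory with Chebotarev's theorem is familiar from the support problem [CS].

Suppose that
\begin{equation}\label{eq:comm}
t = [a_{1}, b_{1}] \cdots [a_{s}, b_{s}]\,\, , \qquad a_{i}, b_{i} \in {\rm Aut}(Y, L)\,\, ,
\end{equation}
and that $t$ is not a root of unity. Automorphisms lift to a functorial resolution of singularities [Ko], so we may assume that $Y$ is smooth.

Choose a finitely generated subring $R \subset \mathbf C$ containing $t^{\pm 1}$ over which $Y$ has a smooth projective model with geometrically connected fibers, and over which $L$, $a_{i}^{\pm 1}$, $b_{i}^{\pm 1}$ are defined and satisfy equation (\ref{eq:comm}). There is a homomorphism $R \to \overline{\mathbf Q}$ under which $t$ does not become a root of unity. Indeed, if $t$ is algebraic, any homomorphism has this property. If $t$ is transcendental, it can be sent to all but finitely many algebraic numbers, by Chevalley's theorem on constructible sets.

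After this base change, we may assume that $R = \mathcal O_{K, S}$ is a ring of $S$-integers in a number field $K$. We keep the notation $Y$, $L$, $t$. Fix a prime number $\ell$, and enlarge $S$ so that it contains the primes above $\ell$. For a prime $\mathfrak p \notin S$, let $\mathbf F_{\mathfrak p}$ be the residue field and put $N(\mathfrak p) := \vert Y(\mathbf F_{\mathfrak p}) \vert$.

\begin{lemma}
The order of $t$ in $\mathbf F_{\mathfrak p}^{\times}$ divides $N(\mathfrak p)$.
\end{lemma}

\begin{proof}
The elements $a_{i}$, $b_{i}$ act linearly on the $\mathbf F_{\mathfrak p}$-vector space
$$\bigoplus_{y \in Y(\mathbf F_{\mathfrak p})} L_{y}$$
of dimension $N(\mathfrak p)$, and $t$ acts on it as a scalar. Taking determinants in equation (\ref{eq:comm}), we get $t^{N(\mathfrak p)} = 1$.
\end{proof}

Let $\mathcal G$ be the Galois group of the maximal extension of $K$ unramified outside $S$ and the infinite places. Let $\chi : \mathcal G \to \mathbf Z_{\ell}^{\times}$ be the cyclotomic character and put $\mathcal G_{\infty} := {\rm Ker}\, \chi$. The group $\mathcal G$ acts on $H^{i} := H^{i}(Y_{\overline K}, \mathbf Q_{\ell})$. Define a continuous function $\tau : \mathcal G \to \mathbf Z_{\ell}$ by
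$$\tau(\sigma) := \sum_{i} (-1)^{i}\, {\rm tr}\, (\sigma^{-1} \vert H^{i})\,\, .$$
By the Lefschetz trace formula, $\tau(F) = N(\mathfrak p)$ if $F$ is an arithmetic Frobenius element at $\mathfrak p$. The value $\tau(1)$ is the Euler number of $Y$, which may be zero. Nevertheless:

\begin{lemma}
The function $\tau$ does not vanish identically on $\mathcal G_{\infty}$.
\end{lemma}

\begin{proof}
Suppose that it does. Then the even and the odd cohomology have the same composition factors as $\mathcal G_{\infty}$-modules. Since $H^{0}$ is the trivial one-dimensional module, there are an odd integer $i$ and a simple $\mathcal G$-subquotient $W$ of $H^{i} \otimes \overline{\mathbf Q}_{\ell}$ which has a trivial composition factor as a $\mathcal G_{\infty}$-module.

The subgroup $\mathcal G_{\infty}$ is normal, so $W$ is a semisimple $\mathcal G_{\infty}$-module by Clifford's theorem. Hence $W^{\mathcal G_{\infty}}$ is nonzero. It is $\mathcal G$-stable, so it equals $W$. Thus $W$ is a simple module over the abelian group $\chi(\mathcal G)$, which is open in $\mathbf Z_{\ell}^{\times}$. In other words, $W$ is a character $\psi \circ \chi$ with $\psi$ continuous. Near $1$ we have
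$$\psi(u) = \exp (c \log u)$$
for some $c \in \overline{\mathbf Q}_{\ell}$.

By Faltings [Fa], $H^{i}$ is a Hodge-Tate representation at each prime above $\ell$, and hence so is $W$. The Hodge-Tate-Sen weight of $\psi \circ \chi$ is $c$, where $\chi$ has weight $1$. Therefore $c \in \mathbf Z$ (cf. [Se, Chapter III]). It follows that $W$ differs from $\chi^{c}$ by a character of finite order. The eigenvalue of a geometric Frobenius element on $W$ then has complex absolute value $\vert \mathbf F_{\mathfrak p} \vert^{-c}$. By Deligne [De1], this absolute value is $\vert \mathbf F_{\mathfrak p} \vert^{i/2}$. This is impossible, as $i$ is odd.
\end{proof}

Choose $t_{k} \in \overline K$ with $t_{0} = t$ and $t_{k+1}^{\ell} = t_{k}$. Since $t$ is an $S$-unit, the formula
$$\kappa(\sigma) := (\sigma(t_{k})/t_{k})_{k} \in \mathbf Z_{\ell}(1)$$
defines a continuous cocycle on $\mathcal G$. We identify $\mathbf Z_{\ell}(1)$ with $\mathbf Z_{\ell}$ as a group. The restriction of $\kappa$ to $\mathcal G_{\infty}$ is a homomorphism.

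\begin{lemma}
There is $\sigma \in \mathcal G_{\infty}$ such that $\tau(\sigma) \not= 0$ and $\kappa(\sigma) \not= 0$.
\end{lemma}

\begin{proof}
First we check that $\kappa$ is nonzero on $\mathcal G_{\infty}$. Otherwise $\kappa$ factors through the abelian group $\chi(\mathcal G)$. Fix $\gamma \in \mathcal G$ with $\chi(\gamma) \not= 1$. From $\kappa(\gamma\sigma) = \kappa(\sigma\gamma)$ we get
$$(\chi(\gamma) - 1)\kappa(\sigma) = (\chi(\sigma) - 1)\kappa(\gamma)$$
for all $\sigma \in \mathcal G$. So $\ell^{j}\kappa$ is a coboundary for some $j \geq 0$. By Kummer theory, $t^{\ell^{j}}$ is an $\ell^{k}$-th power in $K$ for every $k$. Since $K^{\times}$ modulo torsion is a free abelian group, $t$ is a root of unity, against our assumption.

Hence $\kappa(\mathcal G_{\infty})$ is infinite, and the kernel of $\kappa$ has empty interior in the compact group $\mathcal G_{\infty}$. By Lemma (2.3), $\{\tau \not= 0\}$ is a non-empty open subset of $\mathcal G_{\infty}$. It is therefore not contained in that kernel.
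\end{proof}

We can now finish the proof of Theorem (2.1). Take $\sigma$ as in Lemma (2.4). Let $a$ and $b$ be the $\ell$-adic valuations of $\tau(\sigma)$ and $\kappa(\sigma)$, and choose $k > a + b$. By Chebotarev's theorem, Frobenius elements are dense in $\mathcal G$. So there is an arithmetic Frobenius element $F$, at a place $\mathfrak P$ above some $\mathfrak p \notin S$, such that
$$\chi(F) \equiv 1\,\, , \quad \kappa(F) \equiv \kappa(\sigma)\,\, , \quad \tau(F) \equiv \tau(\sigma) \pmod{\ell^{k}}\,\, .$$
Put $q := \vert \mathbf F_{\mathfrak p} \vert$. The first congruence says that $\ell^{k}$ divides $q - 1$. We have
$$t^{(q-1)/\ell^{k}} = t_{k}^{q-1} \equiv F(t_{k})/t_{k} \pmod{\mathfrak P}\,\, .$$
By the second congruence, the right hand side is a root of unity of order $\ell^{k-b}$. Its order does not change modulo $\mathfrak P$. Thus $\ell^{k-b}$ divides the order of $t$ in $\mathbf F_{\mathfrak p}^{\times}$, and so it divides $N(\mathfrak p)$ by Lemma (2.2). By the third congruence, however, $N(\mathfrak p) = \tau(F)$ has valuation $a < k - b$. This contradiction proves Theorem (2.1).

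\begin{corollary}
If $\Lambda < {\rm Aut}(Y, L)$ is finitely generated, then $[\Lambda, \Lambda] \cap \mathbf C^{\times}$ is finite.
\end{corollary}

\begin{proof}
The pair $(Y, L)$ and all elements of $\Lambda$ are defined over one finitely generated field. Such a field contains only finitely many roots of unity. Now apply Theorem (2.1).
\end{proof}

Let us deduce Theorem (1.2). Lift a finite set of generators of $\Gamma$ to the fiber product $\Gamma \times_{{\rm Aut}(Y)} {\rm Aut}(Y, L)$, and let $\widetilde\Gamma$ be the group generated by the lifts. The kernel $Z$ of $\widetilde\Gamma \to \Gamma$ is a subgroup of $\mathbf C^{\times}$. By Corollary (2.5), $Z \cap [\widetilde\Gamma, \widetilde\Gamma]$ is finite, say of order $m$. The character $z \mapsto z^{m}$ of $Z$ then factors through the image of $Z$ in the abelianization of $\widetilde\Gamma$. As $\mathbf C^{\times}$ is divisible, it extends to a character $\varphi$ of $\widetilde\Gamma$. Multiply the action of $\widetilde\Gamma$ on $L^{\otimes m}$ by $\varphi^{-1}$. The new action is trivial on $Z$, so it is a $\Gamma$-linearization. This proves Theorem (1.2).

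\section{Linearity modulo a vector group}

In this section we prove Theorem (1.4)(1). Put $G := {\rm Aut}(X)$, $G^{0} := {\rm Aut}^{0}(X)$ and $V := V(X)$. Fix a base point of $X$ and let $X \to A$ be the Albanese map. The group $G$ acts on $A$ by affine transformations.

Let $D$ be the subgroup of $G$ acting trivially on $NS(X)_{\mathbf R}$, on $H^{0}(X, T_{X})$ and on $A$. It is a normal subgroup of $G$, and it is an algebraic group by [Fu], [Li]. Its identity component $D^{0}$ is central in $G^{0}$, because it acts trivially on the Lie algebra $H^{0}(X, T_{X})$. It is affine, because it acts trivially on $A$ (see [Fu], [Li]). Conversely, $V$ is contained in $D^{0}$. Hence
$$D^{0} = T \times V$$
for a torus $T$, and both factors are normal in $G$.

\begin{lemma}
$\Gamma$ has a finite dimensional representation whose kernel is virtually contained in $D^{0}$.
\end{lemma}

\begin{proof}
Choose a finitely generated field $k$ over which $X$, the base point, the Albanese map and a finite set of generators of $\Gamma$ are defined. Each $g \in \Gamma$ acts on $A$ by $x \mapsto \varphi_{g}(x) + b_{g}$, where $\varphi_{g}$ is a group automorphism defined over $k$ and $b_{g} \in A(k)$. The group $A(k)$ is finitely generated by the Mordell-Weil-N\'eron theorem [LN]. So $\Gamma$ acts by affine transformations on the finite dimensional space $A(k) \otimes \mathbf C$, and hence linearly on a space of one more dimension.

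Take the direct sum of this representation with $H^{1}(X, \mathbf C)$, $NS(X)_{\mathbf C}$ and $H^{0}(X, T_{X})$. If $g$ is in the kernel, then $\varphi_{g} = id$ and $b_{g}$ lies in the finite group $A(k)_{\rm tors}$. So the kernel is virtually contained in $D$, and hence in $D^{0}$.
\end{proof}

\begin{proposition}
There is a subgroup $\Gamma_{1} < \Gamma$ of finite index such that $[\Gamma_{1}, \Gamma_{1}] \cap D^{0}$ has finite image in $T = D^{0}/V$.
\end{proposition}

\begin{proof}
The fixed locus of $D^{0}$ in $X$ is non-empty by Borel's fixed point theorem, and it is $G$-stable. Let $Y$ be one of its irreducible components, with the reduced structure. The torus $T$ acts on the vector bundle $T_{X} \vert Y$. Write the weight decomposition as
$$T_{X} \vert Y = E_{1} \oplus \cdots \oplus E_{s}\,\, ,$$
where $E_{i}$ has rank $r_{i} > 0$ and $T$ acts on $E_{i}$ by the character $\chi_{i}$. A torus acting faithfully on a connected manifold acts faithfully on the tangent space at a fixed point. Hence $\bigcap_{i} {\rm Ker}\, \chi_{i}$ is trivial.

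The stabilizer of $Y$ in $\Gamma$ has finite index. It normalizes $T$, so it permutes the $E_{i}$. Let $\Gamma_{1}$ be the subgroup which preserves $Y$ and each $E_{i}$. It has finite index, and is therefore finitely generated. For each $i$ we obtain a homomorphism
$$\Gamma_{1} \to {\rm Aut}(Y, \det E_{i})\,\, .$$
The group $V$ commutes with $T$, so it preserves $E_{i}$. It acts unipotently on the fibers, and thus trivially on $\det E_{i}$. So an element $tv \in T \times V$ acts on $\det E_{i}$ as the scalar $\chi_{i}(t)^{r_{i}}$.

By Corollary (2.5), this scalar takes only finitely many values as $tv$ runs through $[\Gamma_{1}, \Gamma_{1}] \cap D^{0}$. As this holds for every $i$, there are only finitely many possibilities for $t$.
\end{proof}

The abelianization of $\Gamma_{1}$ is finitely generated, so it has a faithful finite dimensional representation. Induce it from $\Gamma_{1}$ to $\Gamma$. The kernel of the induced representation lies in $[\Gamma_{1}, \Gamma_{1}]$. Let $\rho$ be its direct sum with the representation of Lemma (3.1). By Proposition (3.2), ${\rm Ker}\, \rho$ is virtually contained in $V$. This is the first assertion of Theorem (1.4)(1). The second one follows from the next lemma, applied to the trivial representation.

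\begin{lemma}
If $\Gamma$ has a finite dimensional representation $\rho'$ which is injective on $\Gamma \cap V$, then $\Gamma$ is linear.
\end{lemma}

\begin{proof}
The kernel of $\rho \oplus \rho'$ is finite. Since $\Gamma$ is residually finite [BL], this kernel injects into a finite quotient of $\Gamma$. Adding the regular representation of that quotient, we obtain a faithful representation.
\end{proof}

\section{The vector part of the center}

In this section we prove Theorem (1.4)(2). A module is {\it locally finite} if it is a union of finite dimensional submodules. We need the following case of a result of Cline, Parshall and Scott [CPS]. It applies because the quotient of an affine algebraic group by a closed normal subgroup is affine. Here $\mathcal O(H)$ is the coordinate ring, with the action by translations.

\begin{theorem}
Let $N$ be a closed normal subgroup of an affine algebraic group $H$. For every rational $N$-module $W$, the rational cohomology $H^{q}(N, W \otimes \mathcal O(H))$ vanishes for $q > 0$.
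\end{theorem}

\begin{lemma}
A group $\Delta$ is good if it has a good subgroup of finite index, or if its quotient by a finite normal subgroup is good.
\end{lemma}

\begin{proof}
In both cases $\Delta$ is finitely presented. Let $e \in H^{2}(\Delta, W)$.

Suppose that $\Delta_{0}$ has finite index and that the restriction of $e$ vanishes in a finite dimensional $\Delta_{0}$-module $W' \supset W$. Then $W$ embeds into the $\Delta$-module coinduced from $W'$, and $e$ vanishes there by Shapiro's lemma.

If $F$ is a finite normal subgroup, then $W^{F}$ is a direct summand of $W$ and $H^{2}(\Delta, W) = H^{2}(\Delta/F, W^{F})$. This gives the second case.
\end{proof}

Assume that $\Gamma^{*}$ is good. From now on, $G$ denotes the subgroup $\Gamma \cdot G^{0}$ of ${\rm Aut}(X)$. The group $\Delta := G/G^{0}$ maps onto $\Gamma^{*}$ with finite kernel, so it is good by Lemma (4.2). Let $Z$ be the center of $G^{0}$, and put
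$$Q := G/Z\,\, , \qquad Q^{0} := G^{0}/Z\,\, .$$
The adjoint representation of $G$ factors through $Q$ and is a closed embedding on $Q^{0}$. Let $H$ be the Zariski closure of its image. Then $Q^{0}$ is a closed normal subgroup of $H$. Identifying $V$ with its Lie algebra, we regard it as a rational $H$-module.

\begin{lemma}
There is a normal subgroup $C$ of $G$ with $Z = V \times C$, such that $G^{0}/C$ is an affine algebraic group, is an algebraic extension of $Q^{0}$ by $V$, and is acted on by $G$ through algebraic automorphisms.
\end{lemma}

\begin{proof}
Let $G_{\rm aff}$ be the largest connected affine subgroup of $G^{0}$. By the theorems of Chevalley and Rosenlicht (see [Br]), $G^{0}/G_{\rm aff}$ is an abelian variety and $G^{0} = G_{\rm aff} \cdot Z$. We have $Z \cap G_{\rm aff} = Z_{s} \times V$ with $Z_{s}$ diagonalizable. So $Z/Z_{s}$ is a commutative extension of an abelian variety by $V$. As a real Lie group, it is the product of $V$ and its unique maximal compact subgroup.

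Let $C \subset Z$ be the preimage of this compact subgroup. It need not be algebraic, but it is canonically defined, and hence normal in $G$. We have $Z = V \times C$ and $C \cap G_{\rm aff} = Z_{s}$. Therefore $G^{0}/C = G_{\rm aff}/Z_{s}$, and this group has the stated properties.
\end{proof}

Thus $G/C$ is an extension of $Q$ by $V$. For a $Q$-module $M \supset V$, let $G_{M}$ be the extension of $Q$ by $M$ obtained by push-out. There is a homomorphism $G \to G_{M}$ which restricts to the inclusion $V \subset M$.

\begin{proposition}
There is a locally finite $Q$-module $M \supset V$ such that $G_{M}$ splits.
\end{proposition}

\begin{proof}
Put $I := V \otimes \mathcal O(H)$, and embed $V$ as $V \otimes 1$. The variety $Q^{0}$ is affine, so the $V$-torsor $G^{0}/C \to Q^{0}$ has a regular section. Over $Q^{0}$, the extension is therefore given by a regular $2$-cocycle. By Theorem (4.1),
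$$H^{1}(Q^{0}, I) = H^{2}(Q^{0}, I) = 0\,\, .$$
Hence $G_{I}$ has a regular splitting over $Q^{0}$, and any two regular splittings are conjugate under $I$. Here regular means that the splitting is a morphism to the algebraic group generated by $G^{0}/C$ and a finite dimensional submodule of $I$.

Let $B \subset G_{I}$ be the image of a regular splitting, and let $N$ be its normalizer. Every conjugate of $B$ is again the image of a regular splitting, by Lemma (4.3). It follows that $G_{I} = I \cdot N$. An element of $I$ normalizes $B$ if and only if it commutes with $B$, since $I \cap B$ is trivial. So $N \cap I$ is the submodule $I_{0}$ of $Q^{0}$-invariants, and we obtain an extension
$$1 \to I_{0} \to N/B \to \Delta \to 1\,\, .$$

The $\Delta$-module $I_{0}$ is locally finite. Take a finite presentation of $\Delta$ and lift its generators to $N/B$. The relators take values in a finite dimensional submodule $W \subset I_{0}$. The extension is thus induced by a class $e \in H^{2}(\Delta, W)$. As $\Delta$ is good, $e$ vanishes in a finite dimensional module $W' \supset W$. Let
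$$M := (I \oplus W')/W$$
be the push-out of the two inclusions of $W$. It is a locally finite $Q$-module containing $I$ and $W'$.

Inside $G_{M}$, the group $B$ is normal in $N \cdot W'$, and $(N \cdot W')/B$ is a split extension of $\Delta$ by $I_{0} + W'$. The preimage in $N \cdot W'$ of a splitting is an extension of $\Delta$ by $B$ which maps isomorphically onto $Q$. Hence $G_{M}$ splits.
\end{proof}

By Proposition (4.4), $G_{M} = M \rtimes Q$ acts on $M$ by affine transformations, and the subgroup $M$ acts by translations. We get an affine action of $\Gamma$ on $M$ in which $v \in \Gamma \cap V$ acts as the translation by $v$. Choose a finite dimensional submodule containing $V$ and the images of $0$ under a finite set of generators of $\Gamma$. It is stable under the affine action. This gives a finite dimensional representation of $\Gamma$ which is injective on $\Gamma \cap V$. Theorem (1.4)(2) now follows from Lemma (3.3).

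\section{Groups of null-entropy and manifolds of small Picard number}

In this section we prove Corollary (1.5). We begin with some examples of good groups. These are essentially known; see [KPT] for free groups and surface groups, and [Ka] for polycyclic groups. We include a proof in the form that we need.

\begin{proposition}
The following groups are good: free groups of finite rank, fundamental groups of closed oriented surfaces of positive genus, and virtually solvable subgroups of ${\rm GL}(r, \mathbf Z)$.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $g$ act locally finitely on a vector space $M$, and act on $\mathbf C[x]$ by $x \mapsto x + 1$. Then
\begin{equation}\label{eq:onto}
g - 1 \,\, \text{is surjective on} \,\, M \otimes \mathbf C[x]\,\, .
\end{equation}
Indeed, we may assume that $M$ is finite dimensional and then, by a filtration, that it is one-dimensional. If $g$ acts non-trivially on $M$, then $g - 1$ is bijective. Otherwise it is the difference operator on polynomials.

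For a free group, $H^{2}$ vanishes.

Let $\Delta$ be a surface group. By Poincar\'e duality, $H^{2}(\Delta, W)$ is the space of coinvariants of $W$. Choose a surjection $\Delta \to \mathbf Z$, and let $\Delta$ act through it on $\mathbf C[x]$. By (\ref{eq:onto}), $W \otimes 1$ maps to zero in the coinvariants of $W \otimes \mathbf C[x]_{\leq k}$ for large $k$. So $\Delta$ is good.

Finally, let $\Delta < {\rm GL}(r, \mathbf Z)$ be virtually solvable. By Malcev's theorem it is virtually polycyclic, and hence finitely presented (see [Ra]). Let $e \in H^{2}(\Delta, W)$. By the proof of Lemma (4.2), we may replace $\Delta$ by a subgroup of finite index depending on $W$. So we assume that the Zariski closure of $\Delta$ in ${\rm GL}(r, \mathbf C) \times {\rm GL}(W)$ is connected and solvable. By the Lie-Kolchin theorem, $N := [\Delta, \Delta]$ acts unipotently on $\mathbf C^{r}$ and on $W$.

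Let $H$ and $U$ be the Zariski closures of $\Delta$ and $N$ in ${\rm GL}(r, \mathbf C)$. Since $N$ consists of integral matrices, it is a lattice in $U(\mathbf R)$. By the theorems of Malcev and van Est (see [Ra, Chapters II and VII]), every unipotent representation of $N$ extends to $U$, and the cohomology of $N$ with values in a rational $U$-module is the rational cohomology of $U$. Theorem (4.1) now gives
$$H^{q}(N, W \otimes \mathcal O(H)) = 0 \qquad (q > 0)\,\, .$$

Write $\Delta/N = F \times \mathbf Z^{k}$ with $F$ finite, and let $\Delta$ act by translations on $P := \mathbf C[x_{1}, \ldots, x_{k}]$. Put
$$J := W \otimes \mathcal O(H) \otimes P\,\, , \qquad M := (W \otimes \mathcal O(H))^{N}\,\, .$$
Both modules are locally finite, and $W \subset J$. We have
$$H^{2}(\Delta, J) = H^{2}(\Delta/N, M \otimes P) = 0\,\, ,$$
where the vanishing follows by applying (\ref{eq:onto}) to the $k$ infinite cyclic factors in turn. So the extension defined by $e$ splits after push-out to $J$. A splitting is determined by its values on finitely many generators. It therefore exists already for a finite dimensional submodule of $J$ containing $W$.
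\end{proof}

Let us prove Corollary (1.5)(1). The group $V(X)$ is a normal unipotent subgroup of the largest connected affine subgroup of ${\rm Aut}^{0}(X)$. If the latter is reductive, then $V(X)$ is trivial and Theorem (1.4)(1) applies. For a K\"ahler metric of constant scalar curvature, reductivity is the theorem of Matsushima and Lichnerowicz (see [Be, Chapter 2]).

For (2), suppose that $\Gamma^{*}$ has no non-abelian free subgroup. It is then virtually solvable by Tits [Ti]. It preserves the N\'eron-Severi lattice, so it is good by Proposition (5.1), and Theorem (1.4)(2) applies. The hypothesis clearly holds if $\Gamma$ is solvable. If $\Gamma$ is of null-entropy, then $\Gamma^{*}$ is virtually unipotent by [CWZ, Section 2], where the argument of Oguiso [Og, Section 2] is used. So the hypothesis holds in this case too.

For (3), let $\Omega$ be the projectivized ample cone of $X$. It is a properly convex domain of dimension at most $2$. The discrete group $\Gamma^{*}$ preserves its Hilbert metric and acts properly discontinuously on it. Let $\Delta < \Gamma^{*}$ be a torsion-free subgroup of finite index preserving the orientation. Then $\Delta$ is finitely generated, and it is the fundamental group of the aspherical oriented manifold $\Omega/\Delta$ of dimension at most $2$. So $\Delta$ is free of finite rank or is the fundamental group of a closed oriented surface of positive genus. By Proposition (5.1) and Lemma (4.2), $\Gamma^{*}$ is good. Theorem (1.4)(2) applies again, and Corollary (1.5) is proved.

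\end{document}
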